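\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Brill--Noether theory of multiple points]{Brill--Noether theory of multiple points and secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the main theorems of Brill--Noether theory for arbitrarily many points of bounded multiplicity on a smooth projective complex variety of dimension at least two. For fixed $a,b$ and a line bundle of large degree, the configurations with $h^0\geq a$ and $h^1\geq b$, where $a-b=h^0-h^1$, form an irreducible normal Cohen--Macaulay variety of codimension $ab$. The Petri map is injective outside a set of arbitrarily large codimension. We also show that linear systems with general multiple base points satisfy the same transversality theorem as general linear systems. This describes the degeneracy loci of secant maps and the singularities of tangential projections up to the generic rank.
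\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a smooth complex projective variety with $n:=\dim X\geq 2$. Fix a very ample line bundle $A$ and an arbitrary line bundle $B$, and put $L:=A^d\otimes B$ and $N:=h^0(X,L)$. We write $\sigma_k\subseteq\PP^{N-1}$ for the closure of the union of the spans of $k$ points of $X$. Choi and Park \cite{CP} computed the Hilbert polynomials of $\sigma_2$ and $\sigma_3$ using the secant bundle $\PP(E_{k,L})$ over the Hilbert scheme $X^{[k]}$. The geometry behind their computation, developed in \cite{CLPS}, requires $L$ to be $(2k-1)$-very ample. This forces $k=O(d)$, whereas $\sigma_k$ is a proper subvariety until $k$ is about $N/(n+1)$, which has order $d^n$. In the remaining range, $k$ simple points or $k$ double points can impose dependent conditions on $L$. The map from the secant bundle then has base points, and its differential degenerates. Alexander and Hirschowitz \cite{AH} proved that \emph{general} points of bounded multiplicity have maximal rank when $d\gg0$. Our aim is to describe the \emph{special} configurations.

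Let $X^k_\circ\subseteq X^k$ be the space of $k$ distinct ordered points. For $\bm=(m_1,\ldots,m_k)$ and $\xi=(x_1,\ldots,x_k)\in X^k_\circ$, let $Z_\xi:=\bigsqcup m_ix_i$ be the scheme with ideal $\bigcap\fm_{x_i}^{m_i}$, and put $\chi:=N-\operatorname{length}Z_\xi$. For positive integers $a,b$ with $a-b=\chi$, the \emph{Brill--Noether locus}
$$
W^{a,b}:=\{\xi\in X^k_\circ \mid h^0(\mathscr I_{Z_\xi}\otimes L)\geq a\}
$$
is a degeneracy scheme of the evaluation map $H^0(L)\to H^0(L|_{Z_\xi})$, of expected codimension $ab$. Its local structure is governed by the \emph{Petri map}
$$
\mu_\xi\colon H^0(\mathscr I_{Z_\xi}\otimes L)\otimes H^1(\mathscr I_{Z_\xi}\otimes L)^\vee\longrightarrow\bigoplus_{i=1}^kT_{x_i}^\vee X,
$$
which is defined in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main1}
Given positive integers $m$ and $j$, there is $d_0$ such that the following hold for all $d\geq d_0$, all $k$, and all $\bm\in\{1,\ldots,m\}^k$:
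\begin{enumerate}
\item $\mu_\xi$ is injective for every $\xi$ outside a closed subset of codimension $>j$ in $X^k_\circ$.
\item If $ab\leq j$, then $W^{a,b}$ is nonempty, irreducible, normal and Cohen--Macaulay, of codimension exactly $ab$. If $ab>j$, then $W^{a,b}$ has codimension $>j$.
\end{enumerate}
\end{thm}

These are the analogues of the existence, dimension, irreducibility and Gieseker--Petri theorems for special divisors on a general curve (see \cite[Chapter V]{ACGH} and \cite{Gieseker}). The theorem of Alexander and Hirschowitz, which we use in the proof, is assertion (1) with $j=0$. For simple points in $\PP^2$, the stratification by Hilbert functions was described by Gotzmann \cite{Gotzmann}. For double points, the largest Brill--Noether locus is the Terracini locus of Ballico and Chiantini \cite{BC}. Earlier work on it gives dimension bounds \cite{BC,BV}, the first nonempty cases \cite{GSTT}, and the list of cases in $\PP^2$ with a component of codimension one \cite{BBF}. Theorem \ref{thm:main1} covers every corank, every multiplicity and every $X$. The main difficulty is the case $a,b\geq2$, where the kernel of the Petri map need not contain a decomposable tensor.

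Our second theorem says that, away from its assigned base points, the linear system $|\mathscr I_{Z_\xi}\otimes L|$ has the transversality properties of a general subsystem of $|L|$ of the same dimension. Let $\{Y_t\}_{t\in T}$ be a flat family of finite subschemes of $X$ over a smooth variety $T$, and let $E$ be the tautological bundle on $T$, with fibers $H^0(L|_{Y_t})$.

\begin{thm}\label{thm:main2}
Given positive integers $m$ and $p$, there is $d_0$ such that the following holds for all $d\geq d_0$, all $k$, and all $\bm\in\{1,\ldots,m\}^k$ with $\chi\geq1$. Suppose that the $Y_t$ have length at most $p$, and let $\Sigma\to E^{\oplus\chi}$ be any morphism from a smooth variety to the total space of $E^{\oplus\chi}$. Then for a general $\xi$ and a general basis $f_1,\ldots,f_\chi$ of $H^0(\mathscr I_{Z_\xi}\otimes L)$, the section
$$
t\longmapsto(f_1|_{Y_t},\ldots,f_\chi|_{Y_t})
$$
is transverse to $\Sigma$ over the open set where $Y_t\cap Z_\xi=\emptyset$.
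\end{thm}

For general sections of $L$ without base conditions, this is the transversality principle of Kleiman \cite{Kleiman} and Mather \cite{Mather}. With base conditions, individual properties have been studied separately, such as the singularities of a general member for double points \cite{Ballico,CC,Mella} and very ampleness for simple points \cite{Coppens}.

Taking all $m_i=2$ gives the following for secant varieties. Let $\widehat X\subseteq H^0(L)^\vee$ be the punctured cone over $X$, and let $\widehat X^k_\circ\subseteq\widehat X^k$ be the preimage of $X^k_\circ$. The addition map $\alpha_k\colon\widehat X^k_\circ\to H^0(L)^\vee$ dominates the cone over $\sigma_k$.

\begin{cor}\label{cor:secant}
Fix $j\geq1$. For $d\gg0$ and every $k$ with $c:=N-k(n+1)\geq0$, the following hold:
\begin{enumerate}
\item If $b\geq1$ and $b(b+c)\leq j$, then the locus where $\dim\ker d\alpha_k\geq b$ is an irreducible normal Cohen--Macaulay variety of codimension $b(b+c)$.
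\item Let $c\geq2$, and let $\Sigma$ be a smooth $\mathrm{PGL}_c$-invariant subvariety of a space of multijets of maps from $X$ to $\PP^{c-1}$, of order at most $j$ at no more than $j$ points. Then the projection $X\dashrightarrow\PP^{c-1}$ from a general tangent space of $\sigma_k$ is transverse to $\Sigma$ outside its base locus. In particular, its Thom--Boardman loci of order at most $j$ are empty or smooth of the expected codimension there.
\end{enumerate}
\end{cor}

The proofs use collisions of multiple points, a technique which goes back to Hirschowitz \cite{Hirschowitz} (see also \cite{Evain,GM}). In Section \ref{sec:prelim}, we collide a group of points to a scheme with ideal $\fm_y^{e+1}+\CC\phi$, where $\phi$ is a form of degree $e$ that depends on the directions of approach. In Section \ref{sec:petri}, a second collision inside the group shows that the derivatives of $\phi$ separate any given space of functionals of bounded dimension. This lets us turn a tensor of arbitrary rank in the kernel of the Petri map into a linear relation on a scheme that carries none. The theorems above are deduced in Section \ref{sec:BN}. We do not obtain an explicit value of $d_0$; see Remark \ref{rem:range}.

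\section{Preliminaries}\label{sec:prelim}

\noindent Whenever we write $d\gg0$, the bound is independent of the number of points. We always assume $H^1(X,L)=0$.

\subsection{Multiple points and Petri maps}
Put $V:=H^0(L)^\vee$. For a finite subscheme $Z\subseteq X$, set
$$
K(Z):=H^0(\mathscr I_Z\otimes L),\qquad D(Z):=H^0(L|_Z)^\vee,\qquad R(Z):=\ker\big(D(Z)\to V\big)=H^1(\mathscr I_Z\otimes L)^\vee,
$$
and let $\langle Z\rangle\subseteq V$ be the image of $D(Z)$. If $Z'\subseteq Z$, then $R(Z')=R(Z)\cap D(Z')$. We call $Z$ \emph{independent} if $R(Z)=0$, and say that $Z$ has \emph{maximal rank} if $K(Z)=0$ or $R(Z)=0$. For any fixed $q$, all subschemes of length at most $q$ are independent when $d\gg0$.

\begin{thm}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
Fix $m$. If $d\gg0$, then a general union of any number of points of multiplicities at most $m$ has maximal rank.
\end{thm}

Let $Y$ be a finite scheme disjoint from $Z_\xi$. An element $v\in D(Z_\xi\sqcup Y)$ has components $v_i\in D(m_ix_i)$ and $v_Y\in D(Y)$. If $f$ vanishes on $m_ix_i$ and $\zeta_i\in T_{x_i}X$, then $\partial_{\zeta_i}f$ is a well-defined section of $L|_{m_ix_i}$. We define
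$$
\mu_{\xi,Y}\colon K(Z_\xi\sqcup Y)\otimes R(Z_\xi\sqcup Y)\longrightarrow\bigoplus_iT_{x_i}^\vee X,\qquad \mu_{\xi,Y}(f\otimes v)(\zeta):=\sum_iv_i(\partial_{\zeta_i}f),
$$
and $\mu_\xi:=\mu_{\xi,\emptyset}$. More generally, let $Z_s$ be a flat family of finite schemes over a disc, and trivialize the bundle with fibers $H^0(L|_{Z_s})$. To a tensor $\tau=\sum f_\nu\otimes v_\nu\in H^0(L)\otimes D(Z_0)$ we attach the number
\begin{equation}\label{eq:pairing}
\sum_\nu v_\nu\Big(\frac{d}{ds}\Big|_{s=0}f_\nu|_{Z_s}\Big).
\end{equation}
If $\tau\in K(Z_0)\otimes R(Z_0)$, this number does not depend on the trivialization. If moreover $Z_s=Z_{\xi(s)}\sqcup Y$ with $\xi'(0)=\zeta$, it equals $\mu_{\xi,Y}(\tau)(\zeta)$. Thus the transpose of $\mu_\xi$ is the derivative $T_\xi X^k\to\Hom(\ker,\operatorname{coker})$ of the evaluation map.

\begin{lem}\label{lem:forget}
If $\Xi\subseteq X^k$ is irreducible of codimension at most $j$, then there is a set $J$ of at most $j$ indices such that $\Xi$ dominates $\prod_{i\notin J}X$.
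\end{lem}

\begin{proof}
Let $n_1+\cdots+n_i$ be the dimension of the image of $\Xi$ in the first $i$ factors, and put $J:=\{i\mid n_i<n\}$. As $\sum(n-n_i)\leq j$, we have $|J|\leq j$. For $i\notin J$, the function field of the $i$-th factor embeds in $\CC(\Xi)$ and is algebraically independent of the functions coming from the earlier factors.
\end{proof}

For a set $I$ of indices, let $Z_\xi^I$ be obtained from $Z_\xi$ by raising the multiplicity of $x_i$ by one for every $i\in I$.

\begin{lem}\label{lem:few}
Suppose that all $m_i\leq m$ and that any union of two $m$-fold points is independent. Let $Z_*$ be a finite scheme and $G\subseteq V/\langle Z_*\rangle$ a constructible set of dimension at most $g$. Assume that for general $\xi$ the scheme $Z_*\sqcup Z_\xi^I$ is independent whenever $|I|=g+1$. Then for general $\xi$, every $v\in D(Z_\xi)$ whose image lies in $G$ has at most $g$ nonzero components.
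\end{lem}

\begin{proof}
Otherwise there is a set $I$ of $g+1$ indices such that the pairs $(\xi,v)$, with $v$ mapping into $G$ and $v_i\neq0$ for all $i\in I$, dominate $X^k$. Keep only the pairs for which $Z_*\sqcup Z^I_\xi$ is independent, and fix general points $x_i$ for $i\notin I$. The remaining family has dimension at least $n(g+1)>g$. So it contains a nonconstant holomorphic arc $(\xi(s),v(s))$ with constant image in $G$.

Let $w_i(s)\in V$ be the image of $v_i(s)$. Then $\sum w_i'(s)\in\langle Z_*\rangle$. Here $w_i'(s)\in\langle(m_i+1)x_i(s)\rangle$ for $i\in I$, and $w_i'(s)\in\langle m_ix_i\rangle$ for $i\notin I$. By independence, every $w_i$ is constant. For $i\in I$ we have $w_i\neq0$, and a nonzero vector lies in $\langle mx\rangle$ for at most one point $x$. Hence the arc is constant, a contradiction.
\end{proof}

\subsection{Collisions}
Fix a multiplicity $m_0\geq1$ and put $\ell_0:=\binom{m_0+n-1}{n}$. Let $S_e$ be the space of forms of degree $e$ on $\CC^n$. We call $e>0$ \emph{admissible} if $n!\,\ell_0$ divides $e$, and Theorem \ref{thm:AH} holds for $m_0$-fold points on $\PP^n$ in degrees $e-1$ and $e$. Arbitrarily large admissible integers exist. Since $\binom{e+n}{n}=\prod_{i=1}^n(1+e/i)$, for such $e$ we can write
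$$
\binom{e+n}{n}=M\ell_0+1 .
$$
Let $P$ be a tuple of $M$ distinct points of $\CC^n$, and let $Z_P$ be the union of the corresponding $m_0$-fold points. We call $P$ \emph{good} if, up to a scalar, exactly one nonzero polynomial of degree at most $e$ vanishes on $Z_P$, and its degree is exactly $e$. The good tuples form a dense open $\mathrm{GL}_n$-invariant set. Let $\phi_P\in S_e$ be the leading form of this polynomial, normalized so that it depends regularly on $P$ locally. For a tangent vector $\theta$ at $P$, write $\theta\phi_P$ for the derivative. The subspace
$$
\Theta_P:=\CC\phi_P+\{\theta\phi_P\mid\theta\in T_P(\CC^n)^M\}\subseteq S_e
$$
does not depend on the normalization, and it depends $\mathrm{GL}_n$-equivariantly on $P$.

Given a point $y\in X$, we choose algebraic local coordinates and a trivialization of $L$ at $y$. For a subspace $\Lambda\subseteq S_e$, let $Z(y,\Lambda)$ be the scheme supported at $y$ with ideal $\fm_y^{e+1}+\Lambda$. Thus $Z(y,S_e)=ey$ and $Z(y,0)=(e+1)y$. For small $\varepsilon$, the coordinates identify $\varepsilon P$ with a tuple of points of $X$ near $y$.

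\begin{lem}\label{lem:limit}
The schemes $Z_{\varepsilon P}$, for $P$ good and $\varepsilon\neq0$, extend to a flat family in $(P,\varepsilon)$ whose fiber over $(P,0)$ is $Z(y,\CC\phi_P)$.
\end{lem}

\begin{proof}
Choose a monomial occurring in $\phi_P$. The other monomials $z^\alpha$ of degree at most $e$ form a basis of $\cO_{Z_P}$, and this remains true for nearby $P$. In this basis,
$$
z_iz^\alpha=\sum_{|\beta|\leq|\alpha|+1}c_{i\alpha}^\beta(P)\,z^\beta
$$
with regular coefficients. For $Z_{\varepsilon P}$ the coefficients are $\varepsilon^{|\alpha|+1-|\beta|}c_{i\alpha}^\beta(P)$, so the family extends to $\varepsilon=0$. The limit algebra is graded, vanishes in degrees greater than $e$, satisfies $\phi_P=0$, and has length $\binom{e+n}{n}-1$.
\end{proof}

\begin{lem}\label{lem:maxrank}
Fix an admissible $e$ and an integer $m'$, and let $d\gg0$. Take general points $y_1,\ldots,y_r,x_1,\ldots,x_s$ of $X$, and then general pairs $(P_t,\theta_t)$ for $1\leq t\leq r$. Then every scheme
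$$
\bigsqcup_tZ(y_t,\Lambda_t)\sqcup\bigsqcup_im_ix_i,\qquad 0\leq m_i\leq m',\quad\Lambda_t\in\{0,\ \CC\phi_{P_t},\ \CC\phi_{P_t}+\CC\theta_t\phi_{P_t},\ S_e\},
$$
has maximal rank. Moreover, $\phi_{P_t}$ and $\theta_t\phi_{P_t}$ are linearly independent.
\end{lem}

\begin{proof}
The multiples of the forms $\phi_P$ sweep out an irreducible $\mathrm{GL}_n$-invariant cone, which spans $S_e$. For any subspace $U\subseteq S_e$, its image in $S_e/U$ therefore has dimension at least $\min\{2,\dim S_e/U\}$. By generic smoothness, for general $(P,\theta)$ the map $\Lambda\to S_e/U$ is injective or surjective for both $\Lambda=\CC\phi_P$ and $\Lambda=\CC\phi_P+\CC\theta\phi_P$. Since $n\geq2$, the case $U=0$ also gives the last assertion.

If every $\Lambda_t$ is $0$ or $S_e$, then Theorem \ref{thm:AH} applies. We introduce the other choices one index at a time. It suffices to show that if $Z\sqcup ey$ and $Z\sqcup(e+1)y$ have maximal rank, then so does $Z\sqcup Z(y,\Lambda)$ for general $(P,\theta)$. This is clear if $K(Z\sqcup ey)=0$ or $R(Z\sqcup(e+1)y)=0$. Otherwise $Z\sqcup ey$ is independent, and $K(Z\sqcup ey)$ injects into $S_e$, say with image $U$. The evaluation map for $Z\sqcup Z(y,\Lambda)$ then has kernel $U\cap\Lambda$ and cokernel $S_e/(U+\Lambda)$, and one of these is zero.
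\end{proof}

\section{Injectivity of the Petri map}\label{sec:petri}

\noindent Both main theorems will follow from Theorem \ref{thm:petri} below. Its proof needs the following property of the spaces $\Theta_P$.

\begin{prop}\label{prop:local}
Given $m_0$ and $u\geq1$, there is an admissible $e\geq u$ with the following property. For every subspace $R\subseteq S_e^\vee$ of dimension at most $u$, a general $P$ satisfies $R\cap\Theta_P^\perp=0$.
\end{prop}

\begin{proof}
We first construct a good $P$ such that $\Theta_P$ separates jets of order $u-1$ at some point of $\PP^{n-1}$. Fix an admissible $e_0$, with corresponding number of points $M_0$, and put $r:=\binom{u+n-1}{n}$. Choose an admissible $e\geq u$ so large that $M\geq rM_0$, and that Lemma \ref{lem:maxrank}, with $e_0$ and $m'=\max\{m_0,u\}$, holds on $\PP^n$ in degrees $e-1$ and $e$. We work with $L=\cO_{\PP^n}(e)$.

Take general points $y_1,\ldots,y_r,o\in\PP^n$, a general union $Z$ of $M-rM_0$ points of multiplicity $m_0$, and general pairs $(P_t,\theta_t)$, where each $P_t$ consists of $M_0$ points. Write $\phi_t:=\phi_{P_t}\in S_{e_0}$, and set
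$$
Z_0:=Z\sqcup\bigsqcup_tZ(y_t,\CC\phi_t),\qquad Z_1:=Z\sqcup\bigsqcup_tZ(y_t,\CC\phi_t+\CC\theta_t\phi_t).
$$
The scheme $Z_0$ has length $\binom{e+n}{n}-1$. By Lemma \ref{lem:maxrank}, it lies on exactly one hypersurface of degree $e$ and on none of degree $e-1$. The same holds for the nearby members $Z\sqcup\bigsqcup_tZ_{\varepsilon P_t}$ of the family given by Lemma \ref{lem:limit}. Choose an equation $f$ of this hypersurface depending holomorphically on $(P_1,\ldots,P_r,\varepsilon)$, and put $f_t:=\theta_tf$.

For $\varepsilon=0$, we have $f\equiv c_t\phi_t$ modulo $\fm_{y_t}^{e_0+1}$, where $c_t$ is a function of $P_1,\ldots,P_r$. Here $c_t\neq0$, since otherwise $f$ would vanish on a scheme of length $\binom{e+n}{n}$ and maximal rank. Differentiating, we find that $f_t$ vanishes on all components of $Z_0$ away from $y_t$, and that $f_t\equiv c_t\,\theta_t\phi_t$ modulo $\fm_{y_t}^{e_0+1}+\CC\phi_t$. So $f,f_1,\ldots,f_r$ are linearly independent elements of $K(Z_1)$. By Lemma \ref{lem:maxrank}, $\dim K(Z_1)=r+1$ and $Z_1\sqcup uo$ is independent. Hence $f,f_1,\ldots,f_r$ span $H^0(L|_{uo})$, and they continue to do so for small $\varepsilon\neq0$.

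Take as hyperplane at infinity a hyperplane $\PP^{n-1}$ through $o$ which misses $Z_0$. For small $\varepsilon\neq0$, the tuples $\varepsilon P_t$ and the support of $Z$ together form a good tuple $P$ of $M$ points. The restrictions of $f,f_1,\ldots,f_r$ to $\PP^{n-1}$ are $\phi_P$ and some of its derivatives. Thus $\Theta_P$ separates jets of order $u-1$ at $o\in\PP^{n-1}$.

Now identify $S_e^\vee$ with $S^e\CC^n$, and choose a basis $w_1,\ldots,w_n$ of $\CC^n$ with $o=[w_1]$. We have shown that $\Theta_P^\perp$ meets $O:=w_1^{e-u+1}S^{u-1}\CC^n$ only in zero. The closure of the $\mathrm{GL}_n$-orbit of $R$ in the Grassmannian contains a Borel-fixed subspace $R_0$. This subspace is spanned by a set of at most $u$ monomials which is closed under replacing a factor $w_i$ by $w_1$. Therefore $R_0\subseteq O$, and $R_0\cap\Theta_P^\perp=0$. It follows that $\gamma R\cap\Theta_P^\perp=0$ for some $\gamma\in\mathrm{GL}_n$. In other words, $\Theta_{\gamma^{-1}P}\to R^\vee$ is surjective, and this is an open condition on the tuple.
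\end{proof}

In the next theorem, $Y$ is arbitrary and may depend on $\xi$.

\begin{thm}\label{thm:petri}
Fix $m$ and $p$, and let $d\gg0$. For every $k$ and every $\bm\in\{1,\ldots,m\}^k$, a general $\xi\in X^k_\circ$ has the following property: $\mu_{\xi,Y}$ is injective for every scheme $Y$ of length at most $p$ disjoint from $Z_\xi$.
\end{thm}

\begin{proof}
We use the following constants, none of which depends on $d$:
$$
\ell:=\tbinom{m+n-1}{n},\quad p':=p(1+\ell),\quad h:=\max_{q\leq p'}\dim X^{[q]},\quad g:=h+p',\quad u:=(g+1)\tbinom{m+n-1}{n-1},\quad r:=u+p .
$$
Raising $g+1$ multiplicities by one increases the length by at most $u$.

\medskip
\noindent\emph{Step 1. Reduction to $0<\chi<u$.}
If $\chi\leq0$, then $K(Z_\xi)=0$ by Theorem \ref{thm:AH}. If $\chi\geq u$, then Theorem \ref{thm:AH} allows us to apply Lemma \ref{lem:few} with $Z_*=\emptyset$ and with $G$ the union of all the spaces $\langle Y\rangle$. Every element of $R(Z_\xi\sqcup Y)$ is then supported on a subscheme of length at most $p+g\ell$, so it is zero. In both cases the source of $\mu_{\xi,Y}$ vanishes.

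We may thus assume $0<\chi<u$, so that $k\geq(N-u)/\ell$. For each $m_0\leq m$, choose $e$ and $M$ by Proposition \ref{prop:local}. Since $d\gg0$, some multiplicity $m_0$ occurs at least $rM$ times in $\bm$. Write $\xi=(\xi',\eta)$, where $\xi'$ consists of $r$ groups of $M$ points of multiplicity $m_0$.

Suppose that the theorem fails. By constructibility, there is a dense open set $\Omega\subseteq X^k_\circ$ such that every $\xi\in\Omega$ admits some $Y$ with $\ker\mu_{\xi,Y}\neq0$.

\medskip
\noindent\emph{Step 2. Choice of the collisions.}
Choose general points $y_1,\ldots,y_r$, a general $\eta$, and then general tuples $P_1,\ldots,P_r$. Let $\xi'(\varepsilon)$ be obtained by placing $\varepsilon P_t$ near $y_t$ for each $t$. Put $Z_*:=\bigsqcup_tZ(y_t,\CC\phi_{P_t})$, and let $Z_*^t\subseteq Z_*$ be obtained by replacing the component at $y_t$ with $Z(y_t,\Theta_{P_t})$. We can arrange the following:
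\begin{enumerate}
\item[(a)] $Z_*^t\sqcup Z_\eta^I$ is independent for all $t$ and all $I$ with $|I|=g+1$.
\item[(b)] No nonzero element of $K(Z_*\sqcup Z_\eta)$ has multiplicity at least $e+1$ at $u$ of the points $y_t$.
\item[(c)] For all small $\varepsilon\neq0$, the tuple $\xi'(\varepsilon)$ lies in the projection of $\Omega$.
\end{enumerate}
For (a), let $Z$ be the part of $Z_*\sqcup Z_\eta^I$ away from $y_t$. The length of $Z\sqcup(e+1)y_t$ is at most $N-\chi+u+1\leq N+u$, and $\dim S_e\geq u$. By Lemma \ref{lem:maxrank}, $R:=R(Z\sqcup(e+1)y_t)$ has dimension at most $u$ and $Z\sqcup ey_t$ is independent. Hence restriction to $\fm_{y_t}^e/\fm_{y_t}^{e+1}$ embeds $R$ in $S_e^\vee$. As $R$ does not depend on $P_t$, Proposition \ref{prop:local} gives $R(Z_*^t\sqcup Z_\eta^I)=R\cap\Theta_{P_t}^\perp=0$. Assertion (b) follows from Lemma \ref{lem:maxrank}, since the scheme in question has length $N-\chi+u>N$. For (c), the projection of $\Omega$ is dense and open, so after a small change of the $P_t$ it contains one point of the arc $\xi'(\varepsilon)$. This arc is a branch of an algebraic curve, and (c) follows.

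From now on the $y_t$ and $P_t$ are fixed. Conditions (a) and (b) hold for general $\eta$.

\medskip
\noindent\emph{Step 3. Bounding the possible limits.}
Consider the schemes $Z_{\xi'(\varepsilon)}\sqcup Y'$ with $\varepsilon\neq0$ and $\operatorname{length}Y'\leq p'$. They form an algebraic family of dimension at most $h+1$. Their limits as $\varepsilon\to0$, with $Y'$ allowed to vary, therefore lie in a closed set $\mathcal Q$ of dimension at most $h$ in the Hilbert scheme. Every $Q\in\mathcal Q$ contains $Z_*$ with colength at most $p'$.

If $Q$ agrees with $Z_*$ at $y_t$, let $Q^t\subseteq Q$ be obtained by replacing that component with $Z(y_t,\Theta_{P_t})$. Let $G_t\subseteq V/\langle Z_*^t\rangle$ be the union of the spaces $\langle Q^t\rangle/\langle Z_*^t\rangle$ over all such $Q$. This is a constructible set of dimension at most $h+p'=g$, and it does not depend on $\eta$. By (a), we can fix a general $\eta=(x_i)$ which satisfies (b) and the conclusion of Lemma \ref{lem:few} for each pair $(Z_*^t,G_t)$.

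\medskip
\noindent\emph{Step 4. Passing to the limit.}
By (c), there are sequences $\varepsilon_\nu\to0$ and $\eta_\nu\to\eta$ with $\xi_\nu:=(\xi'(\varepsilon_\nu),\eta_\nu)\in\Omega$. Choose $Y_\nu$ and $0\neq\tau_\nu\in\ker\mu_{\xi_\nu,Y_\nu}$. After passing to a subsequence and rescaling, we may assume that $Y_\nu\to Y_\infty$, that $Z_{\xi_\nu}\sqcup Y_\nu\to Z_\infty$, and that
$$
\tau_\nu\longrightarrow\tau\in K(Z_\infty)\otimes R(Z_\infty),\qquad\tau\neq0 .
$$
The last limit is taken in the vector bundle with fibers $H^0(L)\otimes D(Z)$ over the Hilbert scheme, in which lying in $K(Z)\otimes R(Z)$ is a closed condition.

Let $J$ be the set of indices $i$ with $x_i\in Y_\infty$, so that $|J|\leq p$. The union of $Y_\nu$ with the multiple points of $\eta_\nu$ indexed by $J$ has length at most $p'$. Thus
$$
Z_\infty=Q\sqcup\bigsqcup_{i\notin J}m_ix_i\qquad\text{for some }Q\in\mathcal Q .
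$$
Call an index $t$ \emph{free} if $y_t\notin Y_\infty$. There are at least $r-p=u$ free indices.

Let $t$ be free. Then $Q$ agrees with $Z_*$ at $y_t$, so every $f\in K(Z_\infty)$ satisfies $f\equiv c_t(f)\phi_{P_t}$ modulo $\fm_{y_t}^{e+1}$ for a linear functional $c_t$. Put
$$
v:=(c_t\otimes1)(\tau)\in R(Z_\infty).
$$
We claim that $v=0$. Let $\theta$ be a tangent vector at $P_t$. Move $P_t$ in the direction $\theta$, keeping $\varepsilon$ and all the other components of the scheme fixed. For $\varepsilon=\varepsilon_\nu$ this is a motion of points of $\xi_\nu$, so the number \eqref{eq:pairing} attached to $\tau_\nu$ is zero. By Lemma \ref{lem:limit}, these numbers can all be computed in one trivialization near $(P_t,0)$. By continuity, the number attached to $\tau$ at $\varepsilon=0$ is also zero.

For $\varepsilon=0$, the restriction of $f\in K(Z_\infty)$ to $Z(y_t,\CC\phi_{P_t(s)})$ is the class of $c_t(f)(\phi_{P_t}-\phi_{P_t(s)})$, whose derivative is $-c_t(f)\,\theta\phi_{P_t}$. So the component of $v$ at $y_t$ annihilates $\theta\phi_{P_t}$. Since $\theta$ is arbitrary, it annihilates $\Theta_{P_t}$. This means that
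$$
v\in R\Big(Q^t\sqcup\bigsqcup_{i\notin J}m_ix_i\Big).
$$
In particular, the image of $\sum_{i\notin J}v_i$ in $V/\langle Z_*^t\rangle$ lies in $G_t$. By Step 3, at most $g$ of these $v_i$ are nonzero. Hence $v$ is supported on a subscheme of length at most $r\binom{e+n}{n}+p'+g\ell$. This bound does not depend on $d$, so $v=0$, as claimed.

Finally, $Z_\infty$ contains $Z_*\sqcup Z_\eta$. By (b), the functionals $c_t$ with $t$ free have no common nonzero zero, so they span $K(Z_\infty)^\vee$. The claim now gives $\tau=0$, a contradiction.
\end{proof}

\section{Transversality and Brill--Noether loci}\label{sec:BN}

\noindent We prove Theorem \ref{thm:main2} first, because it is used for the irreducibility in Theorem \ref{thm:main1}.

\subsection{Transversality}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\Omega\subseteq X^k_\circ$ be a dense open set on which $Z_\xi$ is independent and Theorem \ref{thm:petri} holds. Let $\widetilde\Omega\to\Omega$ be the bundle of bases $\mathbf f$ of $K(Z_\xi)$. We show that
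$$
\Psi\colon\{(\xi,\mathbf f,t)\in\widetilde\Omega\times T\mid Y_t\cap Z_\xi=\emptyset\}\longrightarrow E^{\oplus\chi},\qquad(\xi,\mathbf f,t)\longmapsto\mathbf f|_{Y_t},
$$
is a submersion. It suffices to check this with $t$ fixed. Put $Y:=Y_t$, and identify $E_t^{\oplus\chi}$ with $\Hom(K(Z_\xi),E_t)$. Let $E'\subseteq E_t$ be the image of $K(Z_\xi)$. Varying the basis gives all tangent vectors in $\Hom(K(Z_\xi),E')$.

Since $Z_\xi$ is independent, $v\mapsto v_Y$ identifies $R(Z_\xi\sqcup Y)$ with $(E_t/E')^\vee$. Move $\xi$ with velocity $\zeta$, and extend $f\in K(Z_\xi)$ to a family $f_s\in K(Z_{\xi(s)})$ with derivative $\dot f$. Then $\dot f|_{m_ix_i}=-\partial_{\zeta_i}f$. For $v\in R(Z_\xi\sqcup Y)$ we have $v(\dot f)=0$, and therefore
$$
v_Y(\dot f)=\mu_{\xi,Y}(f\otimes v)(\zeta).
$$
So the induced map $T_\xi X^k\to\Hom(K(Z_\xi),E_t/E')$ is the transpose of $\mu_{\xi,Y}$, which is surjective by Theorem \ref{thm:petri}.

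Thus $\Psi$ is a submersion, and its fiber product with $\Sigma$ is smooth. The theorem follows by applying generic smoothness to the projection of this fiber product to $\widetilde\Omega$.
\end{proof}

\subsection{Brill--Noether loci}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $\ell:=\binom{m+n-1}{n}$.

\medskip
\noindent $(1)$ The locus where $\mu_\xi$ is not injective is constructible. Suppose that it contains an irreducible locally closed set $\Xi$ of codimension at most $j$. Take $J$ as in Lemma \ref{lem:forget}. For general $\xi\in\Xi$, the tuple $\eta=(x_i)_{i\notin J}$ is general, and $Y:=\bigsqcup_{i\in J}m_ix_i$ has length at most $j\ell$. The map $\mu_{\eta,Y}$ is the composite of $\mu_\xi$ with a projection, and it is injective by Theorem \ref{thm:petri}. This is a contradiction.

\medskip
\noindent $(2)$ We apply (1) with $j+1$ in place of $j$. Suppose that $\mu_\xi$ is injective, and put $a':=\dim K(Z_\xi)$ and $b':=\dim R(Z_\xi)$. Near $\xi$, the evaluation map is the direct sum of an isomorphism and a $b'\times a'$ matrix whose entries are part of a coordinate system. If $\xi\in W^{a,b}$, then $W^{a,b}$ is locally the product of a manifold and a generic determinantal variety. So it is normal of codimension $ab$ at $\xi$, and smooth there if $a'=a$. This settles the case $ab>j$.

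Let $ab\leq j$. Then $|\chi|<j$, so $k\geq(N-j)/\ell$. If all the points lie on a fixed curve $C$, then $\dim R(Z_\xi)\geq k-h^0(L|_C)\geq b$, because $n\geq2$ and $d\gg0$. Thus $W^{a,b}\neq\emptyset$. Every component of a degeneracy locus has codimension at most the expected one. Hence every component of $W^{a,b}$ meets the set where $\mu_\xi$ is injective, and has codimension exactly $ab$. A degeneracy scheme of the expected codimension in a smooth variety is Cohen--Macaulay \cite{HE}. As $W^{a,b}$ is normal outside a subset of codimension at least two, it is normal by Serre's criterion.

It remains to prove irreducibility. Suppose that $W_1$ and $W_2$ are distinct components. They are disjoint by normality. We will find a slice which meets both and has irreducible intersection with $W^{a,b}$.

Let $\xi$ be a general point of $W_1$. Repeat the proof of (1), moving any $j$ further points into $Y$. This shows that $\mu_\xi(\tau)$ has more than $j$ nonzero components for every $\tau\neq0$. We can therefore choose, one after another, $ab$ distinct indices $i$ and vectors $\zeta_i\in T_{x_i}X$ which together span the normal space of $W_1$ at $\xi$. Do the same for $W_2$, and let $I$ be a set of $4j$ indices containing all the chosen ones. Consider slices
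$$
\prod_{i\in I}C_i\times\{\eta\}\subseteq X^k,
$$
where each $C_i$ is a curve cut out by $n-1$ members of $|A|$ and $\eta=(x_i)_{i\notin I}$. Taking $C_i$ tangent to $\zeta_i$ gives a slice which meets $W_1$ transversally at $\xi$, and similarly for $W_2$. The slices form an irreducible family, so a general slice meets both $W_1$ and $W_2$.

Fix general curves $C_i$, and let $T^\circ:=\prod_{i\in I}(C_i\setminus\bigcup_{i'\neq i}C_{i'})$. Choose a smooth projective birational model $T\to\prod C_i$ which is an isomorphism over the locus of distinct points, and over which the family $Y_t=\bigsqcup_{i\in I}m_it_i$ extends flatly. A general $\eta$ avoids all the curves $C_i$, and hence all the $Y_t$. By Theorem \ref{thm:AH}, $K:=K(Z_\eta)$ has dimension $\chi+\operatorname{length}Y_t$. Put $H:=\Hom(K,H^0(L))$ and
$$
\mathcal W:=\{(t,\psi)\in T\times H\mid\dim\ker(K\xrightarrow{\ \psi\ }H^0(L)\to E_t)\geq a\}.
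$$
Since $H\to\Hom(K,E_t)$ is surjective for every $t$, the variety $\mathcal W$ is irreducible of codimension $ab$. Let $\mathcal W_0$ be its fiber over the inclusion $K\subseteq H^0(L)$. Over the locus of distinct points, $\mathcal W_0$ is the intersection of the slice with $W^{a,b}$, so it is nonempty. Theorem \ref{thm:main2}, applied to the rank strata, shows that $\mathcal W_0$ is normal of codimension $ab$ in $T$. In particular, the proper map $\mathcal W\to H$ is surjective.

We claim that its general fiber is irreducible. It suffices to show that the part of $\mathcal W\times_H\mathcal W$ in $T^\circ\times T^\circ\times H$ has only one component of codimension at most $2ab$. The pairs $(t,t')$ with exactly $q$ equal coordinates have codimension $q$ in $T^\circ\times T^\circ$. We estimate the codimension in $H$ of the fiber over such a pair, using that $Y_t\cup Y_{t'}$ is independent.
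\begin{itemize}
\item If $q=0$, the maps $K\to E_t$ and $K\to E_{t'}$ can be chosen independently. The fiber is irreducible of codimension $2ab$.
\item If $1\leq q\leq ab$, the two maps have a common block $K\to\CC^s$, with $\dim K-s\geq\chi+4j-q>2j$. This block fails to be surjective only in codimension greater than $2ab$. Where it is surjective, the two remaining blocks impose independent conditions of codimension $ab$ each.
\item If $q>ab$, the fiber has codimension at least $ab$.
\end{itemize}
Thus the pairs with $q\geq1$ contribute only in codimension greater than $2ab$, which proves the claim.

As $H$ is normal, Stein factorization shows that all fibers of $\mathcal W\to H$ are connected. So $\mathcal W_0$ is connected and normal, hence irreducible. Its open part over the locus of distinct points is then an irreducible subset of $W^{a,b}$ meeting both $W_1$ and $W_2$. This is a contradiction.
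\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:secant}]
Take $\bm=(2,\ldots,2)$, so that $\chi=c$. At a point over $\xi$, the differential of $\alpha_k$ is the map $D(Z_\xi)\to V$. The locus in (1) is therefore a $(\CC^*)^k$-bundle over $W^{b+c,b}$, and Theorem \ref{thm:main1} applies.

By Terracini's lemma, the projection in (2) is given by $K(Z_\xi)$ for general $\xi$. For multijets of order $q$ at $s$ points, take $T=X^s_\circ$ and $Y_t=\bigsqcup_i(q+1)t_i$. The open subset of $E^{\oplus c}$ where the $c$ jets have no common zero maps submersively to the multijet space. We apply Theorem \ref{thm:main2} to the preimage of $\Sigma$. Since $\Sigma$ is invariant, the choice of basis does not matter.
\end{proof}

\begin{rem}\label{rem:range}
The integer $j$ in Theorem \ref{thm:main1} must be bounded in terms of $d$. For $\cO_{\PP^n}(d)$, any $d+2$ collinear points carry a nonzero relation $v$, and $\mu_\xi$ has rank at most $n(d+2)$ on $K(Z_\xi)\otimes v$. So if $k\geq d+2$ and $\chi>n(d+2)$, the Petri map has a kernel along a subset of codimension $(n-1)d$. We do not know whether $j$ can be taken proportional to $d$. Our $d_0$ depends on the threshold in Theorem \ref{thm:AH} for multiplicities much larger than $m$.
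\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000), 303--325.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{Ballico} E. Ballico, \emph{On the weak non-defectivity of Veronese embeddings of projective spaces}, Cent. Eur. J. Math. \textbf{3} (2005), 183--187.

\bibitem{BBF} E. Ballico, M. C. Brambilla and C. Fontanari, \emph{Terracini loci and a codimension one Alexander--Hirschowitz theorem}, arXiv:2407.18751.

\bibitem{BC} E. Ballico and L. Chiantini, \emph{On the Terracini locus of projective varieties}, Milan J. Math. \textbf{89} (2021), 1--17.

\bibitem{BV} E. Ballico and E. Ventura, \emph{A note on very ample Terracini loci}, arXiv:2303.12509.

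\bibitem{CC} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{CLPS} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem{CP} D. Choi and J. Park, \emph{Hilbert polynomials of the first and second secant varieties}, arXiv:2605.29418.

\bibitem{Coppens} M. Coppens, \emph{Very ample linear systems on blowings-up at general points of smooth projective varieties}, Pacific J. Math. \textbf{202} (2002), 313--327.

\bibitem{Evain} L. \'Evain, \emph{La fonction de Hilbert de la r\'eunion de $4^h$ gros points g\'en\'eriques de $\PP^2$ de m\^eme multiplicit\'e}, J. Algebraic Geom. \textbf{8} (1999), 787--796.

\bibitem{GM} F. Galuppi and M. Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. \textbf{757} (2019), 279--308.

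\bibitem{GSTT} F. Galuppi, P. Santarsiero, D. A. Torrance and E. Teixeira Turatti, \emph{Geometry of first nonempty Terracini loci}, arXiv:2311.09067.

\bibitem{Gieseker} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem{Gotzmann} G. Gotzmann, \emph{A stratification of the Hilbert scheme of points in the projective plane}, Math. Z. \textbf{199} (1988), 539--547.

\bibitem{Hirschowitz} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem{HE} M. Hochster and J. A. Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. \textbf{93} (1971), 1020--1058.

\bibitem{Kleiman} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

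\bibitem{Mather} J. N. Mather, \emph{Generic projections}, Ann. of Math. \textbf{98} (1973), 226--245.

\bibitem{Mella} M. Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\end{thebibliography}

\end{document}
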